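\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath, amscd}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{conj}[rema]{Conjecture}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof:}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cz}{\bC[z]}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title[Vanishing Moments and the Image Conjecture]
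{A Valuative Criterion for Vanishing Moments and the Image Conjecture for Generic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first prove a general obstruction to the vanishing of the integrals of all powers of a function $f$. On any smooth affine variety, and for any weight $e^{-q}\prod h_j^{\lambda_j}$ with nonzero total integral, such vanishing forces $f$ to vanish along what we call a {\it resonant} divisor. We then deduce that Zhao's image conjecture holds for the operators $\partial_i-\partial_i q$, in any number $n$ of variables, whenever $(1+|q|^2)^{-1}$ is integrable over $\bC^n$. We also prove it for every $q$ of degree $d\ge n$ with smooth leading form. The weighted version of this bound is sharp, and for unrestricted $q$ the conjecture holds exactly when $n=1$. Finally, we prove Zhao's integral conjecture for large classes of weights in all dimensions, and we extend the theorem of Duistermaat and van der Kallen from tori to affine log Calabi--Yau varieties with maximal boundary.
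\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Background and Motivation}

A subspace $\cM$ of a commutative $\bC$-algebra is called a {\it Mathieu subspace} if, whenever $f^m\in\cM$ for all $m\ge1$, every element $g$ of the algebra satisfies $f^mg\in\cM$ for all large $m$. W. Zhao \cite{Z3} introduced this notion in order to compare several conjectures. The oldest is due to O. Mathieu \cite{Ma}. It says that, on the $G$-finite functions of a compact connected Lie group $G$, the kernel of the Haar integral is a Mathieu subspace. Two others are the following, where $z=(z_1,\dots,z_n)$ and $\partial_i=\partial/\partial z_i$.

\begin{conj}\label{IC} $(${\bf The Image Conjecture} \cite{Z2}$)$
Let $\cC$ be a commuting set of operators of the form $\sum_i c_i\partial_i+g$, with $c_i\in\bC$ and $g\in\cz$. Then $\im\cC:=\sum_{\Phi\in\cC}\Phi\,\cz$ is a Mathieu subspace of $\cz$.
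\end{conj}

\begin{conj}\label{IntC} $(${\bf The Integral Conjecture} \cite[Conjecture 3.2]{Z3}$)$
Let $\sigma$ be a positive measure with finite moments on an open set $B\subset\bR^n$. Then $\{g\in\cz\,|\,\int_Bg\,d\sigma=0\}$ is a Mathieu subspace of $\cz$.
\end{conj}

The basic case of Conjecture \ref{IC} is the set
\[
\Lambda_q:=\{\partial_i-\partial_iq\,|\,1\le i\le n\}
\]
attached to a polynomial $q$, which we call the {\it potential}.

These conjectures were motivated by the Jacobian conjecture, which is now known to fail in dimension at least three by L. Alp\"oge's example (see \cite{G}). C. D. Long then found counterexamples to the Mathieu conjecture for $SU(2)$ \cite{L2} and to the Gaussian moments conjecture of \cite{DEZ} for $n\ge3$ \cite{L1}. The latter is the case $q=\sum z_i^2$ of both conjectures above. See \cite{Dv} and \cite{L3} for related work.

On the positive side, J. Duistermaat and W. van der Kallen \cite{DK} proved the Mathieu conjecture for tori. M. Wilson \cite{W} recently proved the Gaussian case for $n=2$, using \cite{DK} and a $p$-adic argument. The other positive results that we know concern special potentials and weights, mostly in one variable \cite{Z3}, \cite{EZ}, \cite{EWZ}, \cite{FPYZ}.

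This leaves two questions. What separates the true cases from the false ones? Is the Mathieu property the rule or the exception? We give a geometric criterion which contains the theorems of \cite{DK} and \cite{W}. It shows that the property is the rule for potentials of degree at least $n$.

\subsection{Main Results}\label{S1.2}

Let $X$ be a smooth irreducible affine variety over $\bC$ of dimension $n\ge1$, and let $\omega$ be a nonzero regular $n$-form on $X$. A {\it weight} on $X$ is an expression
\[
w=e^{-q}h_1^{\lambda_1}\cdots h_k^{\lambda_k},\qquad
q\in\cO(X),\quad h_j\in\cO(X)^\times,\quad \lambda_j\in\bC .
\]
It defines a differential on algebraic forms by
\[
\nabla\eta:=w^{-1}d(w\eta)=d\eta+\Big(-dq+\sum_j\lambda_j\frac{dh_j}{h_j}\Big)\wedge\eta .
\]
A {\it $w$-integral} is a linear functional on $\Omega^n(X)$ which vanishes on $\nabla\Omega^{n-1}(X)$. The model is $\eta\mapsto\int_\Gamma w\eta$, for a domain $\Gamma$ on which Stokes' formula has no boundary term.

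A {\it divisor over $X$} is a prime divisor $E$ on a smooth variety birational to $X$. It may lie at infinity. We set
\[
A_E(\omega):=\ord_E\omega+1,\qquad \mu_E:=\sum_j\lambda_j\ord_Eh_j .
\]

\begin{defi}
A divisor $E$ over $X$ is {\it resonant} for $(w,\omega)$ if $\ord_Eq\ge0$ and $A_E(\omega)+\mu_E\in\{0,-1,-2,\dots\}$.
\end{defi}

For $w=e^{-q}$, this says that $\omega$ has a pole along $E$ while $q$ does not. Throughout, $\bN=\{0,1,2,\dots\}$.

\begin{theo}\label{Main} $(${\bf The Valuative Criterion}$)$
Let $0\ne f\in\cO(X)$, and assume that $\ord_Ef\le0$ for every resonant divisor $E$. Then there are rational functions $c_1(s),\dots,c_r(s)$, with no poles on $\bN$, such that
\begin{align}\label{Rec}
f^m\omega\equiv\sum_{j=1}^rc_j(m)\,f^{m+j}\omega \pmod{\nabla\Omega^{n-1}(X)}
\end{align}
for every $m\in\bN$. Consequently, if $L$ is a $w$-integral with $L(\omega)\neq0$, then the sequence $L(f^m\omega)$ does not have $r$ consecutive zeros.
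\end{theo}

No hypothesis is made on the singularities of $f$, $q$ or $h_j$, or on the domain of integration.

To state the main application, give the variables $z_i$ positive integer degrees $\nu_i$, and set $|\nu|=\sum\nu_i$. The {\it leading form} $q_0$ of $q$ is its homogeneous part of highest degree.

\begin{theo}\label{ThmIC}
Let $q\in\cz$ satisfy one of the following conditions.

$(a)$ With $dV$ the Lebesgue measure of $\bC^n$,
\begin{align}\label{L2}
\int_{\bC^n}\frac{dV}{1+|q|^2}<\infty .
\end{align}

$(b)$ For some $\nu$, the leading form $q_0$ has an isolated critical point at the origin, and its degree $d$ satisfies $d\ge|\nu|$.

Then $\im\Lambda_q$ is a Mathieu subspace of $\cz$. Moreover, except in case $(b)$ with $n=2$ and $d=|\nu|$, no nonzero polynomial has all its large powers in $\im\Lambda_q$.
\end{theo}

Taking all $\nu_i=1$, we see that the image conjecture holds on a dense Zariski open set of potentials of each degree $d\ge n$. The bound in $(b)$ cannot be lowered to $d\ge|\nu|-1$ (see Proposition \ref{Sharp}). For the Gaussian potential it reads $n\le2$, which is exactly the dividing line found in \cite{L1} and \cite{W}.

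\begin{corol}\label{Dim}
Conjecture \ref{IC} holds in $n$ variables iff $n=1$.
\end{corol}

For the integral conjecture we obtain the following.

\begin{theo}\label{ThmInt}
Let $q,h_1,\dots,h_k\in\bR[z]$, with $k\ge0$, and let $\lambda_j\in\bR$ be such that $1,\lambda_1,\dots,\lambda_k$ are linearly independent over $\bQ$. Let $B=\bR^n$ if $k=0$. Otherwise let $B$ be a bounded connected component of $\{h_1>0,\dots,h_k>0\}$. Assume that $w=e^{-q}\prod h_j^{\lambda_j}$ has finite moments on $B$ and that, for every $R$, the set
\begin{align}\label{Sublevel}
\{z\in\bC^n\,|\ |q|\le R,\ |h_1|\le R,\dots,|h_k|\le R\}
\end{align}
has finite volume. Then, for every nonzero $f\in\cz$, we have $\int_Bf^mw\,dz\ne0$ for infinitely many $m$. In particular, Conjecture \ref{IntC} holds for $d\sigma=w\,dz$.
\end{theo}

The volume condition holds as soon as one of $q,h_1,\dots,h_k$ has degree greater than $n$ and a smooth leading form (see Proposition \ref{Stable}). The extension of \cite{DK} to log Calabi--Yau varieties is Theorem \ref{ThmCY}.

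Our results do not decide the image conjecture for generic potentials of degree $3\le d<n$. They do not bear on the Jacobian conjecture in the plane.

The method has several sources. Resolution of singularities was applied to vanishing moments in \cite{DK}, through the analytic continuation of their generating function. For exponential weights that function usually diverges, and we use difference equations instead. That integrals of $f^s$ satisfy difference equations is classical (see \cite{LS}), as is the use of a resolution to locate the roots of $b$-functions \cite{Kas}. The complexes in the proof come from P. Deligne \cite{De} and J.-D. Yu \cite{Y}. The point of Theorem \ref{Main} is that the recurrence for the single form $\omega$ can be run backwards all the way to $m=0$.

\subsection{Arrangement}

In Section \ref{S2}, we translate the image conjecture into the language of forms and divisors, and give the counterexamples which mark the limits of Theorem \ref{ThmIC}. In Section \ref{S3}, we prove Theorem \ref{Main}. In Section \ref{S4}, we prove Theorem \ref{ThmIC} and Corollary \ref{Dim}. In Section \ref{S5}, we prove Theorem \ref{ThmInt} and then turn to the Mathieu conjecture.

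\section{\bf Differential Operators Related with Potentials}\label{S2}

Subsection \ref{S2.1} collects some facts for later use. Subsection \ref{S2.2} shows that a hypothesis on the potential is necessary.

\subsection{Images, Exact Forms and Volumes}\label{S2.1}

Let $X=\bC^n$, $w=e^{-q}$ and $dz=dz_1\wedge\dots\wedge dz_n$. Expanding $\nabla$ in coordinates gives
\begin{align}\label{ImExact}
\im\Lambda_q=\{g\in\cz\,|\,g\,dz\in\nabla\Omega^{n-1}(\bC^n)\}.
\end{align}
A polynomial automorphism has constant Jacobian. Hence Conjecture \ref{IC} for $\Lambda_q$ does not depend on the choice of polynomial coordinates.

\begin{lemma}\label{Volume}
Let $E$ be a divisor over $\bC^n$.

$(a)$ Let $g_1,\dots,g_l\in\cz$ satisfy $\ord_Eg_i\ge0$. If $\{\max_i|g_i|\le R\}$ has finite volume for every $R$, then $A_E(dz)>0$.

$(b)$ If $q$ satisfies Eq.\,$(\ref{L2})$, then $A_E(dz)>\min\{0,\ord_Eq\}$.
\end{lemma}

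\pf Take a small polydisc $\Delta$ around a general point of $E$, with $E=\{x_1=0\}$. The birational map embeds $\Delta\setminus E$ in $\bC^n$, and $dV$ pulls back to $|x_1|^{2A_E(dz)-2}$ times a smooth positive volume form. Recall that $|x_1|^{2a-2}$ is integrable on $\Delta$ iff $a>0$. In case $(a)$, the $g_i$ are bounded on $\Delta$. In case $(b)$, the function $(1+|q|^2)^{-1}$ is comparable on $\Delta$ to $|x_1|^{-2\min\{0,\ord_Eq\}}$. Both statements follow.
\epfv

\subsection{Two Counterexamples}\label{S2.2}

The first example is very simple, but we have not seen it in the literature.

\begin{propo}\label{Plane}
For $q=x^2y$, the subspace $\im\Lambda_q$ of $\bC[x,y]$ is not a Mathieu subspace.
\end{propo}

\pf The operators are $\Phi_1=\partial_x-2xy$ and $\Phi_2=\partial_y-x^2$. We have $1=2\Phi_2(y)-\Phi_1(x)\in\im\Lambda_q$. Define a linear functional by $L(x^ay^b)=b!\,\delta_{a,2b+1}$. For all $a,b\ge0$,
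\begin{align*}
L(\Phi_1(x^ay^b))&=\big(a\cdot b!-2(b+1)!\big)\,\delta_{a,2b+2}=0,\\
L(\Phi_2(x^ay^b))&=(b!-b!)\,\delta_{a,2b-1}=0.
\end{align*}
Since $L(x)=1$, we have $1^m\cdot x\notin\im\Lambda_q$ for every $m$.
\epfv

The second example has an isolated critical point. It is homogeneous of degree $d=|\nu|-1$ for $\nu=(1,d-1,1)$. The case $d=2$, and the computation used below, are due to Long \cite{L1}.

\begin{propo}\label{Sharp}
For $d\ge2$ and $q=xy+t^d$, the subspace $\im\Lambda_q$ of $\bC[x,y,t]$ is not a Mathieu subspace.
\end{propo}

\pf Write $(c)_j=c(c+1)\cdots(c+j-1)$. Define
\[
L(x^ay^bt^{dj})=\delta_{a,b}\,a!\,(1/d)_j ,
\]
and let $L$ vanish on all other monomials. Applying $\partial_x-y$, $\partial_y-x$ and $\partial_t-d\,t^{d-1}$ to monomials shows two things: $L$ vanishes on $\im\Lambda_q$, and $g-L(g)\in\im\Lambda_q$ for every $g\in\bC[x,y,t^d]$.

Set $p=(1-(1+x)^d)/x$ and $f=(1+x)(y+p\,t^d)$. Write $[x^i]$ for the coefficient of $x^i$. For $g\in\bC[x]$ and $m\ge1$,
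\begin{align*}
L(gf^m)&=\sum_{j=0}^m\binom mj(1/d)_j\,(m-j)!\,[x^{m-j}]\,g(1+x)^mp^j\\
&=m!\,[x^m]\,g(1+x)^m(1-xp)^{-1/d}
=m!\,[x^m]\,g(1+x)^{m-1}.
\end{align*}
Taking $g=1$ and $g=x$, we get $f^m\in\im\Lambda_q$ and $xf^m\notin\im\Lambda_q$.
\epfv

\section{\bf Proof of the Valuative Criterion}\label{S3}

We will construct a finitely generated module in which the shift $f^s\omega\mapsto f^{s+1}\omega$ is invertible. Subsection \ref{S3.1} shows that this is enough to produce a recurrence. Subsection \ref{S3.2} supplies the geometric tools, and Subsection \ref{S3.3} completes the proof.

\subsection{A Lemma on Shift Operators}\label{S3.1}

Let $S\subset\bC(s)$ be the ring of rational functions with no poles on $\bN$. It is a principal ideal domain, whose primes are the elements $s-m$ with $m\in\bN$. The map $\tau:\varphi(s)\mapsto\varphi(s+1)$ is an injective endomorphism of $S$. Therefore the base change functor $\tau^*M:=S\otimes_{S,\tau}M$ is exact.

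An additive map $T:M\to M$ with $T(\varphi u)=\tau(\varphi)Tu$ induces an $S$-linear map $\tau^*M\to M$, which we call its {\it linearization}.

\begin{lemma}\label{Shift}
Assume that $M$ is a finitely generated $S$-module and that the linearization of $T$ is bijective. Then $u\in\sum_{j\ge1}S\,T^ju$ for every $u\in M$.
\end{lemma}

\pf Set $N=\sum_{j\ge0}S\,T^ju$ and $Q=M/N$. Since $TN\subset N$, we have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\tau^*N@>>>\tau^*M@>>>\tau^*Q@>>>0\\
@. @VV{\alpha}V @VV{\cong}V @VV{\beta}V @.\\
0@>>>N@>>>M@>>>Q@>>>0 .
\end{CD}
\]
The map $\beta$ is surjective, and $\tau^*Q$ and $Q$ have the same rank. So $\ker\beta$ is torsion, and the torsion submodule of $\tau^*Q$ maps onto that of $Q$.

Write the torsion submodule of $Q$ as a finite sum $\bigoplus_iS/(s-m_i)^{e_i}$, with $m_i\in\bN$ and $e_i\ge1$. That of $\tau^*Q$ is $\bigoplus_iS/(s+1-m_i)^{e_i}$, which has no component at the largest $m_i$. Hence the sum must be empty.

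Thus $Q$ and $\tau^*Q$ are free, and $\beta$ is injective. By the snake lemma, $\alpha$ is surjective. Its image is $\sum_{j\ge1}S\,T^ju$.
\epfv

\subsection{Logarithmic Complexes}\label{S3.2}

Let $X$, $w$ and $f\neq0$ be as in Subsection \ref{S1.2}, and set $U=X\setminus\{f=0\}$. By Hironaka's theorem, we can blow up a projective closure of $X$ outside $U$ to obtain a smooth projective variety $Y\supset U$ such that
\begin{itemize}
\item $D:=Y\setminus U$ is a divisor with simple normal crossings;
\item $f$ and $q$ extend to morphisms $Y\to\bP^1$.
\end{itemize}
Let $P$ be the divisor of poles of $q$. Let $Z$ and $W$ be the divisors of zeros and of poles of $f$. All three are supported on $D$, and $Z$ and $W$ are disjoint.

For any divisor $G$ supported on $D$, define a complex $\cK(G)$ of Zariski sheaves of $S$-modules on $Y$ by
\[
\cK(G)^p:=\Omega_Y^p(\log D)(G+pP)\otimes_\bC S,\qquad
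\nabla_s:=\nabla+s\,\frac{df}{f}\wedge .
\]
This is well defined because $df/f$ and $dh_j/h_j$ are logarithmic forms, and $dq$ is a section of $\Omega^1_Y(\log D)(P)$.

Set $H(G):=\bH^n(Y,\cK(G))$. The first page of the hypercohomology spectral sequence consists of finite-dimensional vector spaces tensored with $S$. So $H(G)$ is a finitely generated $S$-module.

The next lemma is a version over $S$ of well-known facts (see \cite{De} and \cite[Proposition 1.3]{Y}).

\begin{lemma}\label{QI}
Let $E$ be a component of $D$, and let $\gamma$ be its coefficient in $G$. Assume that $\ord_Eq<0$, or that
\begin{align}\label{Residue}
s\ord_Ef+\mu_E-\gamma
\end{align}
is nonzero at every $s\in\bN$. Then $\cK(G-E)\subset\cK(G)$ is a quasi-isomorphism.
\end{lemma}

\pf Suppose first that $\ord_Eq<0$. Every term of $\nabla_s$ other than $-dq\wedge$ maps $\cK(G)^p$ into $\cK(G-P)^{p+1}\subset\cK(G-E)^{p+1}$. So, up to a twist and extension of scalars, $\cK(G)/\cK(G-E)$ is the Koszul complex of the section $-dq$ of $\Omega_Y^1(\log D)(P)|_E$.

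Near any point of $E$, the function $1/q$ is a local equation of $P$. Moreover $dq/q$ has the nonzero constant residue $\ord_Eq$ along $E$. Hence this section vanishes nowhere on $E$, and the quotient complex is exact.

Now suppose that $\ord_Eq\ge0$. By the first case and passage to the direct limit, allowing arbitrary poles along $P$ does not change the cohomology sheaves of $\cK(G)$ or of $\cK(G-E)$. So it suffices to show that
\[
\cK(G)(*P)\big/\cK(G-E)(*P)
\]
is exact. This is a local question. Choose \'etale coordinates in which $D=\{x_1\cdots x_l=0\}$ and $E=\{x_1=0\}$, and set $\theta=x_1\partial/\partial x_1$. The contraction $\iota_\theta$ preserves both complexes. By Cartan's formula,
\[
\nabla_s\iota_\theta+\iota_\theta\nabla_s
=\mathrm{Lie}_\theta-\theta(q)+s\frac{\theta(f)}{f}+\sum_j\lambda_j\frac{\theta(h_j)}{h_j}.
\]
The derivation $\theta$ maps $\cO_Y(*P)$ into $x_1\cO_Y(*P)$, and $\mathrm{Lie}_\theta$ kills the standard basis of logarithmic forms. So on the quotient the four terms act as $-\gamma$, $0$, $s\ord_Ef$ and $\mu_E$. Their sum is a unit of $S$. Since it is homotopic to zero, the quotient is exact.
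\epfv

We also need the following standard fact.

\begin{lemma}\label{Trace}
Let $\pi:\widetilde X\to X$ be a projective birational morphism, with $\widetilde X$ smooth. Then the pull-back map
\[
\Omega^n(X)/\nabla\Omega^{n-1}(X)\longrightarrow
\bH^n\big(\widetilde X,(\Omega^\bullet_{\widetilde X},\nabla)\big)
\]
is injective.
\end{lemma}

\pf Pull-back of forms gives a morphism in the derived category of right $\cD_X$-modules
\[
\Omega^n_X\simeq\Omega_X^{n+\bullet}\otimes\cD_X\longrightarrow
R\pi_*\big(\Omega^{n+\bullet}_{\widetilde X}\otimes\pi^*\cD_X\big)=\pi_+\Omega^n_{\widetilde X}.
\]
Since $\pi$ is proper, there is a trace morphism $\pi_+\Omega^n_{\widetilde X}\to\Omega^n_X$ \cite[\S2.7.2]{HTT}. The composite is a $\cD_X$-endomorphism of $\Omega^n_X$, so it is a constant. The constant is nonzero because $\pi$ is an isomorphism over a dense open set. Hence the first morphism has a left inverse.

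Now take the derived tensor product over $\cD_X$ with the connection $(\cO_X,\nabla)$, and pass to hypercohomology. Since $X$ is affine, this gives the map in the statement together with a left inverse.
\epfv

\subsection{Proof of Theorem \ref{Main}}\label{S3.3}

Choose $G=\sum G_EE$, supported on $D$, such that
\begin{align*}
G_E&=-A_E(\omega) &&\text{if }\ord_Ef>0,\\
G_E&\ge\max\{-A_E(\omega),\operatorname{Re}\mu_E\} &&\text{otherwise}.
\end{align*}
Then $\omega$ is a global section of $\cK(G)^n$.

{\it Step 1.} We claim that both inclusions
\begin{align}\label{TwoIncl}
\cK(G)\subset\cK(G+W)\supset\cK(G+W-Z)
\end{align}
are quasi-isomorphisms. We change one coefficient at a time and apply Lemma \ref{QI}. Only the components $E$ with $\ord_Eq\ge0$ need attention. Let $m\in\bN$.

For the first inclusion, we have $\ord_Ef<0$ and $\gamma>G_E\ge\operatorname{Re}\mu_E$. So (\ref{Residue}) has negative real part at $s=m$.

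For the second, we have $\ord_Ef>0$ and $\gamma\le-A_E(\omega)$. The value of (\ref{Residue}) at $s=m$ is
\[
\big(A_E(\omega)+\mu_E\big)+\big(m\ord_Ef-A_E(\omega)-\gamma\big),
\]
and the second summand lies in $\bN$. If this value were zero, $E$ would be a resonant divisor with $\ord_Ef>0$, which is excluded. This proves the claim.

{\it Step 2.} The map $\eta(s)\mapsto f\eta(s+1)$ commutes with $\nabla_s$. Since $f$ has divisor $Z-W$, its linearization is an isomorphism of complexes $\tau^*\cK(G)\to\cK(G+W-Z)$. By flatness, it induces an isomorphism $\tau^*H(G)\to H(G+W-Z)$.

By Step 1, the three complexes in (\ref{TwoIncl}) have the same $n$-th hypercohomology, which we call $M$. We thus obtain a map $T:M\to M$ with bijective linearization. By Lemma \ref{Shift}, the class $[\omega]\in M$ satisfies
\begin{align}\label{Relation}
[\omega]=\sum_{j=1}^rc_j(s)\,T^j[\omega]
\end{align}
for some $r\ge1$ and $c_j\in S$.

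{\it Step 3.} Let $\widetilde X\subset Y$ be the preimage of $X$. It does not meet $P$ or $W$. Each component $E$ of $D$ which meets $\widetilde X$ has $\ord_Ef>0$. It also has $A_E(\omega)\ge1$, because $\omega$ is regular on $\widetilde X$. So $G_E\le-1$ for such $E$.

Since $\Omega^p(\log D)(-D)\subset\Omega^p$, the sections of the complexes in (\ref{TwoIncl}) are regular forms on $\widetilde X$. Therefore, for each $m\in\bN$, the rule $\eta(s)\mapsto f^m\eta(m)$ defines a morphism from their restrictions to $\widetilde X$ into $(\Omega^\bullet_{\widetilde X},\nabla)$. It induces a map
\[
\varepsilon_m:M\longrightarrow\bH^n\big(\widetilde X,(\Omega^\bullet_{\widetilde X},\nabla)\big).
\]
By construction,
\[
\varepsilon_m(\varphi u)=\varphi(m)\varepsilon_m(u),\qquad
\varepsilon_m\circ T=\varepsilon_{m+1},\qquad
\varepsilon_m[\omega]=[f^m\omega].
\]
Applying $\varepsilon_m$ to Eq.\,(\ref{Relation}) and using Lemma \ref{Trace}, we get Eq.\,(\ref{Rec}).

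Finally, suppose that $r$ consecutive terms of the sequence $L(f^m\omega)$ vanish. By Eq.\,(\ref{Rec}) and descending induction, all earlier terms vanish too. In particular $L(\omega)=0$.
\epfv

\section{\bf The Image Conjecture for Generic Potentials}\label{S4}

In this section $X=\bC^n$, $w=e^{-q}$ and $\omega=dz$. By Eq.\,(\ref{ImExact}), Theorem \ref{Main} has the following consequence.

\begin{corol}\label{Test}
Assume that $1\notin\im\Lambda_q$, and let $f\ne0$ satisfy $f^m\in\im\Lambda_q$ for all large $m$. Then $\ord_Ef>0$ for some resonant divisor $E$.
\end{corol}

In Subsection \ref{S4.1} there are no resonant divisors at all. In Subsection \ref{S4.2} they exist, and we determine them.

\subsection{The Integrable Case}\label{S4.1}

We use the degeneration theorem of H. Esnault, C. Sabbah and J.-D. Yu \cite[Theorem 1.2.2]{ESY}, in the following special case. Let $Y$ be a smooth projective compactification of $\bC^n$ whose boundary $D$ has simple normal crossings. Assume that $q$ extends to a morphism $Y\to\bP^1$ with divisor of poles $P$. Then, for $0\le\alpha<1$, the natural map
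\begin{align}\label{ESY}
H^0\big(Y,\Omega_Y^n(\log D)(\lfloor\alpha P\rfloor)\big)\longrightarrow
\Omega^n(\bC^n)/\nabla\Omega^{n-1}(\bC^n)
\end{align}
is injective. (This is the step of index $n-\alpha$ of their filtration.)

\medskip
{\it Proof of Theorem \ref{ThmIC} in case $(a)$:}\hspace{2ex}
Choose $Y$ as above. Take $\alpha<1$ so close to $1$ that $\lfloor\alpha P\rfloor=P-P_{\rm red}$. By Lemma \ref{Volume}, $(b)$, a component $E$ of $P$ of multiplicity $e$ has $A_E(dz)\ge1-e$, and every other component of $D$ has $A_E(dz)\ge1$. So $dz$ lies in the source of (\ref{ESY}). Hence $1\notin\im\Lambda_q$.

By the same lemma, there is no resonant divisor. By Corollary \ref{Test}, only $f=0$ has all its large powers in $\im\Lambda_q$. This implies the Mathieu property.
\epfv

Condition (\ref{L2}) can often be read off from the leading form, even when the critical points of that form are not isolated.

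\begin{propo}\label{Stable}
Assume that the leading form $q_0$ has degree $d>|\nu|$, and that $|q_0|^{-2\beta}$ is locally integrable on $\bC^n\setminus\{0\}$ for some $\beta>|\nu|/d$. Then $q$ satisfies Eq.\,$(\ref{L2})$.
\end{propo}

\pf Choose $\alpha$ with $|\nu|/d<\alpha<\min\{\beta,1\}$. Write $t\cdot z=(t^{\nu_i}z_i)_i$, and set $K=\{1\le\max_i|z_i|^{1/\nu_i}\le2\}$. As $t\to\infty$, the polynomials $q_t(z):=t^{-d}q(t\cdot z)$ converge locally uniformly to $q_0$. By the semicontinuity theorem of J.-P. Demailly and J. Koll\'ar \cite[Theorem 0.2]{DeK}, $|q_t|^{-2\alpha}$ then converges to $|q_0|^{-2\alpha}$ in $L^1(K)$. Therefore
\[
\int_{t\cdot K}\frac{dV}{1+|q|^2}\le\int_{t\cdot K}|q|^{-2\alpha}dV
=t^{2|\nu|-2\alpha d}\int_K|q_t|^{-2\alpha}dV=O(t^{2|\nu|-2\alpha d}).
\]
The exponent is negative. Summing over $t=2^j$ gives the result.
\epfv

If $q_0$ has an isolated critical point, then any $\beta<1$ is allowed. This proves Theorem \ref{ThmIC} in case $(b)$ when $d>|\nu|$.

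More generally, $|q_0|^{-2\beta}$ is integrable near a zero of multiplicity $e$ whenever $\beta<1/e$. So we also get the following.

\begin{corol}
Let $n\ge2$, and let $q$ have ordinary degree $d\geq1$. Assume that every point of the hypersurface $\{q_0=0\}\subset\bP^{n-1}$ has multiplicity less than $d/n$. Then Conjecture \ref{IC} holds for $\Lambda_q$.
\end{corol}

For $n=2$, the hypothesis says that $q_0$ is a stable binary form in the sense of invariant theory. Note that the form $x^2y$ of Proposition \ref{Plane} is unstable.

\medskip
{\it Proof of Corollary \ref{Dim}:}\hspace{2ex}
For $n\ge2$, let the two operators of Proposition \ref{Plane} act on $\cz$. Their image contains $1$ but not $x$, so the conjecture fails.

Let $n=1$. If $\cC$ consists of multiplication operators, then $\im\cC$ is an ideal. Otherwise we may assume that $\cC$ contains $\Phi=\partial-q'$. Every member of $\cC$ commutes with $\Phi$, so it has the form $a\Phi+b$ with $a,b\in\bC$. Thus $\im\cC$ is $\cz$ or $\im\Lambda_q$. If $\deg q\le1$, then $\Phi$ is surjective. If $\deg q\ge2$, then Eq.\,(\ref{L2}) holds and Theorem \ref{ThmIC} applies.
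\epfv

\subsection{The Borderline Case}\label{S4.2}

It remains to prove Theorem \ref{ThmIC} when $q_0$ has an isolated critical point and $d=|\nu|$. These assumptions, which force $n\ge2$, are kept throughout this subsection.

\begin{lemma}\label{No1}
$1\notin\im\Lambda_q$.
\end{lemma}

\pf Give $dz_i$ the degree $\nu_i$. Suppose that $dz=\nabla\eta$, with $\eta$ of least possible degree, and let $\eta_0$ be the leading part of $\eta$. Since $\deg\eta+d>|\nu|$, we have $dq_0\wedge\eta_0=0$. The partial derivatives of $q_0$ form a regular sequence, so $\eta_0=dq_0\wedge\zeta$ for a homogeneous form $\zeta$. Then $\eta+\nabla\zeta$ is a solution of smaller degree, which is a contradiction.
\epfv

Introduce a new variable $t$, and set
\[
u_i:=t^{\nu_i}z_i,\qquad Q(u,t):=t^dq(z)\in\bC[u,t].
\]
Then $Q(u,0)=q_0(u)$. We extend the notation $A_E$ by homogeneity to positive multiples $v$ of $\ord_E$, and write it as $A_v$.

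We will use the following standard fact. Let $\eta$ generate the logarithmic top forms of a divisor with simple normal crossings, near the generic point of the center of $v$. Then $A_v(\eta)\ge0$. Equality holds only if the center is a stratum and $v$ is monomial in the equations of the components through it.

\begin{lemma}\label{Monomial}
Let $E$ be a resonant divisor. Then $\ord_E$ is the restriction to $\bC(z)$ of a valuation of $\bC(u,t)$ of the following kind. It is centered at the generic point of a component of $\{t=Q=0\}$, and it is monomial in $t$ and $Q$, with values $\rho$ and $d\rho$ for some $\rho>0$.
\end{lemma}

\pf Since $dz$ has a pole along $E$, so does some $z_i$. Thus
\[
\rho:=\max_i\big(-\ord_E(z_i)/\nu_i\big)>0 .
\]
Let $x$ be a local equation of $E$. Let $v$ be the valuation of $\bC(z,t)=\bC(u,t)$ which is monomial in $x$ and $t$ at the generic point of $E\times\{0\}$, with $v(x)=1$ and $v(t)=\rho$. It extends $\ord_E$ and is a multiple of a divisorial valuation. Moreover $A_v(dz\wedge dt/t)=A_E(dz)$.

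We have $\min_iv(u_i)=0$ and $v(Q)=d\rho+\ord_Eq>0$. So the center of $v$ on $\operatorname{Spec}\bC[u,t]$ lies in $\{t=Q=0\}$ but not in $\{u=0\}$. Since $dq_0\ne0$ away from the origin, $\{tQ=0\}$ has simple normal crossings at the generic point of this center. As $d=|\nu|$, we have
\[
dz\wedge\frac{dt}{t}=q\,\eta,\qquad\text{where }\eta=\frac{du\wedge dt}{tQ}.
\]
Hence $A_E(dz)=\ord_Eq+A_v(\eta)$. The left side is at most $0$, and both terms on the right are at least $0$. So both vanish, and the lemma follows.
\epfv

{\it End of the proof of Theorem \ref{ThmIC}:}\hspace{2ex}
Suppose first that $n\ge3$. Then $q_0$ is irreducible, since the common zeros of two factors would form a critical set of positive dimension.

Let $V$ be a graded complement of the ideal $(q_0)$ in $\cz$. By induction on the degree, any $f\neq0$ can be written as $f=\sum_{j\in J}f_jq^j$ with $0\ne f_j\in V$. Let $e_j=\deg f_j$ and $F_j=t^{e_j}f_j(z)\in\bC[u,t]$. The leading form of $f_j$ is not divisible by $q_0$, so $F_j$ is a unit at the generic point of $\{t=Q=0\}$. We have
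\[
f=\sum_{j\in J}F_j\,t^{-e_j-dj}Q^j ,
\]
and these monomials in $t$ and $Q$ are distinct. By Lemma \ref{Monomial}, every resonant divisor $E$ satisfies $\ord_Ef=-\rho\max_je_j\le0$. Lemma \ref{No1} and Corollary \ref{Test} now give the theorem.

Now let $n=2$, with variables $x,y$ and $\nu_1\le\nu_2$. If $\nu_1=\nu_2$, then $q$ is a nondegenerate quadratic polynomial. If $\nu_1<\nu_2$, then $q=(ax+b)y+g(x)$ with $a\ne0$. In both cases, a polynomial change of coordinates turns $q$ into $xy$ plus a constant. So we may take $q=xy$ and $\nu=(1,1)$.

By Lemma \ref{Monomial}, every resonant divisor is then monomial in $x$ and $y$, with values $(-\rho,\rho)$ or $(\rho,-\rho)$. Let $f\ne0$ have all its powers in $\im\Lambda_q$. By Lemma \ref{No1} and Corollary \ref{Test}, after possibly exchanging $x$ and $y$, every monomial $x^iy^j$ of $f$ has $j>i$. For any $g$, the same is then true of $f^mg$ when $m$ is large. These monomials lie in $\im\Lambda_q$, because
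\[
(\partial_y-x)(x^iy^{j+1})-(\partial_x-y)(x^{i+1}y^j)=(j-i)x^iy^j .
\]
So $\im\Lambda_q$ is a Mathieu subspace.
\epfv

The case $q=xy$ just treated is Wilson's theorem \cite{W}, which is thus obtained without $p$-adic methods.

\section{\bf The Integral Conjecture and the Mathieu Conjecture}\label{S5}

We now apply Theorem \ref{Main} to a single integral. Subsection \ref{S5.1} treats domains in $\bR^n$, and Subsection \ref{S5.2} treats compact cycles.

\subsection{Proof of Theorem \ref{ThmInt}}\label{S5.1}

Let $X=\{h_1\cdots h_k\ne0\}\subset\bC^n$ and $\omega=dz$. If $E$ were resonant, then $\mu_E$ would be an integer. By linear independence, $\ord_Eh_j=0$ for all $j$, and hence $A_E(dz)\le0$. This contradicts Lemma \ref{Volume}, $(a)$. So there is no resonant divisor.

Since $\int_Bw\,dz>0$, it remains to show that the functional $g\,dz\mapsto\int_Bgw\,dz$ on polynomial forms extends to a $w$-integral on $X$. For $k=0$ this is clear, since $ge^{-q}$ and its partial derivatives are integrable over $\bR^n$.

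For $k\ge1$ we use analytic continuation in the exponents, as in \cite{At}. For $g\in\cO(X)$, and for $\kappa\in\bC^k$ with large real parts, set
\[
I_g(\kappa)=\int_Bg\,e^{-q}\prod_jh_j^{\kappa_j}\,dz .
\]
Take an embedded resolution of $\{h_1\cdots h_k=0\}$ over $\bR$ and a partition of unity. This writes $I_g$ as a finite sum of integrals
\[
\int_{x_1,\dots,x_n>0}\varphi(x,\kappa)\prod_ix_i^{\ell_i(\kappa)}\,dx .
\]
Here $\varphi$ is smooth with compact support in $x$ and entire in $\kappa$. Each $\ell_i$ is either zero or a nonconstant affine function with integer coefficients. Integration by parts continues $I_g$ meromorphically to $\bC^k$, with poles only where some $\ell_i$ is a negative integer. By linear independence, $I_g$ is holomorphic at $\lambda$. Set $L(g\,dz)=I_g(\lambda)$.

For $g\in\cz$, let $\kappa$ decrease to $\lambda$. Since $B$ is bounded, dominated convergence gives $L(g\,dz)=\int_Bgw\,dz$.

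Now let $g\in\cO(X)$, and let $\kappa$ have large real parts. The boundary of $B$ lies in $\{h_1\cdots h_k=0\}$. So the function $ge^{-q}\prod h_j^{\kappa_j}$, extended by zero outside $B$, is of class $C^1$ with compact support. Its partial derivatives therefore have integral zero. Continuing these identities to $\kappa=\lambda$ shows that $L$ vanishes on $\nabla\Omega^{n-1}(X)$.
\epfv

For example, let $d>n$ be even. The theorem applies to the weight $\exp(-\sum z_i^d+p)$ on $\bR^n$, for any real polynomial $p$ of degree less than $d$. It also applies to the weight $(1-\sum z_i^d)^\lambda$ on $\{\sum z_i^d<1\}$, for any irrational $\lambda>-1$.

\subsection{Some Generalizations of the Theorem of Duistermaat and van der Kallen}\label{S5.2}

Here $w=1$, so the resonant divisors are those along which $\omega$ has a pole. We use the terminology of \cite{Ko}.

Call a smooth affine variety $X$ {\it log Calabi--Yau with maximal boundary} if $X=Y\setminus D$, where
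\begin{itemize}
\item $(Y,D)$ is a projective $\bQ$-factorial dlt pair, with $D$ reduced;
\item some rational $n$-form $\omega$ has divisor $-D$;
\item $D$ has a zero-dimensional stratum $p$.
\end{itemize}
Near $p$, the variety $Y$ is smooth and $D=\{x_1\cdots x_n=0\}$. Let $\Gamma_p\subset X$ be the small torus $|x_1|=\dots=|x_n|=\epsilon$.

\begin{theo}\label{ThmCY}
With this notation, the following are equivalent for $0\ne f\in\cO(X)$.

$(a)$ $\int_{\Gamma_p}f^m\omega=0$ for all $m\ge1$.

$(b)$ $\int_{\Gamma_p}f^m\omega=0$ for all large $m$.

$(c)$ There is a divisor $E$ over $X$ with $A_E(\omega)=0$ and $\ord_Ef>0$.

Moreover, $\{g\in\cO(X)\,|\,\int_{\Gamma_p}g\,\omega=0\}$ is a Mathieu subspace of $\cO(X)$.
\end{theo}

\pf Clearly $(a)$ implies $(b)$. By Cauchy's formula, $\int_{\Gamma_p}\omega\ne0$. Since $(Y,D)$ is log canonical, $A_E(\omega)\ge0$ for every $E$. So $(b)$ implies $(c)$ by Theorem \ref{Main}. The remaining assertions follow from the next claim, applied to the functions $f^m$ and $f^mg$.

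{\it Claim. If $g\in\cO(X)$, $A_E(\omega)=0$ and $\ord_Eg>0$, then $\int_{\Gamma_p}g\,\omega=0$.}

We first recall why the homology class of $\Gamma_p$ does not depend on $p$, up to sign (see \cite{HK}). By \cite[Theorem 4.40]{Ko}, every stratum of $D$ contains a zero-dimensional stratum. By the same theorem, any two zero-dimensional strata are joined by a chain of one-dimensional strata $C\cong\bP^1$, each of which contains exactly two zero-dimensional strata $p'$ and $p''$. By \cite[Theorem 4.5]{NXY}, along such a curve $Y$ is smooth and $D$ has simple normal crossings. Remove from $C$ small discs around $p'$ and $p''$. The bundle of small normal $(n-1)$-tori over the remaining annulus is a homology in $X$ between $\Gamma_{p'}$ and $\pm\Gamma_{p''}$.

Since $(Y,D)$ is dlt and $A_E(\omega)=0$, the valuation $\ord_E$ is monomial at the generic point of a stratum. By the previous paragraph, we may assume that this stratum contains $p$. Near $p$, write
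\[
g\,\omega=\Big(\sum_\alpha g_\alpha x^\alpha\Big)\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
Every monomial with $g_\alpha\ne0$ has positive order along $E$. So $g_0=0$, which proves the claim.
\epfv

For $X=(\bC^\times)^n$ and $Y=(\bP^1)^n$, condition $(c)$ says that the origin lies outside the Newton polytope of $f$. This is the theorem of \cite{DK}. If $X$ contains an open torus on which $\omega$ is the invariant form, the Mathieu property already follows from \cite{DK}. In general there is no such torus. A.-S. Kaloghiros \cite{Kal} gives examples which are not even rational.

The criterion also gives information on spheres, where the invariant form has poles of higher order. Let $n\ge3$, and let $H\subset\bP^{n-1}$ be the quadric $\sum z_i^2=0$.

\begin{propo}\label{Sphere}
Let $f\in\cz$ have ordinary degree $e\ge1$, with leading form $f_0$ not divisible by $\sum z_i^2$. Assume that $\int_{S^{n-1}}f^m=0$ for all large $m$. Then the pair $\big(H,\frac{n-2}{e}\operatorname{div}(f_0)\big)$ is not log canonical. In particular, $\operatorname{div}(f_0)\subset H$ has a point of multiplicity greater than $e/(n-2)$.
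\end{propo}

\pf Let $X=\{\sum z_i^2=1\}$, with closure $\overline X=X\cup H$ in $\bP^n$. The invariant top form $\omega$ of $X$ has divisor $-(n-1)H$. The function $f$ has divisor $F-eH$, with $F$ effective and $F|_H=\operatorname{div}(f_0)$.

By Theorem \ref{Main}, some divisor $E$ has $A_E(\omega)\le0$ and $\ord_Ef>0$. Its center lies in $H$. Set $c=(n-2)/e$. The log discrepancy of $(\overline X,H+cF)$ along $E$ is $A_E(\omega)-c\ord_Ef$, which is negative. By inversion of adjunction \cite[Theorem 4.9]{Ko}, the pair $(H,cF|_H)$ is not log canonical.

The last statement follows, because an effective $\bQ$-divisor of multiplicity at most $1$ on a smooth variety is log canonical.
\epfv

This applies to every nonzero form $f$ of degree $e\ge2$ with nilpotent Hessian matrix. Indeed, such a form satisfies $\Delta^mf^m=0$ for all $m\ge1$ by \cite{Z1}, where $\Delta$ is the Laplacian. So it is harmonic, hence not divisible by $\sum z_i^2$, and its powers have integral zero over the sphere.

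\begin{thebibliography}{FPYZ}

\bibitem[At]{At} M. F. Atiyah, {\it Resolution of singularities and division of distributions}. Comm. Pure Appl. Math. {\bf 23} (1970), 145--150.

\bibitem[De]{De} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Mathematics, 163. Springer, 1970.

\bibitem[DeK]{DeK} J.-P. Demailly and J. Koll\'ar, {\it Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}. Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 525--556.

\bibitem[DEZ]{DEZ} H. Derksen, A. van den Essen and W. Zhao, {\it The Gaussian moments conjecture and the Jacobian conjecture}. Israel J. Math. {\bf 219} (2017), 917--928.

\bibitem[DK]{DK} J. J. Duistermaat and W. van der Kallen, {\it Constant terms in powers of a Laurent polynomial}. Indag. Math. (N.S.) {\bf 9} (1998), 221--231.

\bibitem[Dv]{Dv} A. Dvorsky, {\it An explicit five-variable counterexample to the generalized vanishing conjecture}. arXiv:2608.07338.

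\bibitem[ESY]{ESY} H. Esnault, C. Sabbah and J.-D. Yu, {\it $E_1$-degeneration of the irregular Hodge filtration}. With an appendix by M. Saito. J. Reine Angew. Math. {\bf 729} (2017), 171--227.

\bibitem[EWZ]{EWZ} A. van den Essen, D. Wright and W. Zhao, {\it On the image conjecture}. J. Algebra {\bf 340} (2011), 211--224.

\bibitem[EZ]{EZ} A. van den Essen and W. Zhao, {\it Mathieu subspaces of univariate polynomial algebras}. J. Pure Appl. Algebra {\bf 217} (2013), 1316--1324.

\bibitem[FPYZ]{FPYZ} J.-P. Fran\c coise, F. Pakovich, Y. Yomdin and W. Zhao, {\it Moment vanishing problem and positivity}. Bull. Sci. Math. {\bf 135} (2011), 10--32.

\bibitem[G]{G} S. Gao, {\it Counterexamples to the Jacobian conjecture in dimensions greater than two}. arXiv:2608.00222.

\bibitem[HK]{HK} P. Hacking and S. Keel, {\it Mirror symmetry and cluster algebras}. Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018, Vol. II.

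\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, {\it $D$-modules, perverse sheaves, and representation theory}. Progress in Mathematics, 236. Birkh\"auser, 2008.

\bibitem[Kal]{Kal} A.-S. Kaloghiros, {\it Some examples of Calabi--Yau pairs with maximal intersection and no toric model}. In: Birational geometry and moduli spaces. Springer INdAM Series, 39. Springer, 2020.

\bibitem[Kas]{Kas} M. Kashiwara, {\it $B$-functions and holonomic systems}. Invent. Math. {\bf 38} (1976), 33--53.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Singularities of the minimal model program}. Cambridge Tracts in Mathematics, 200. Cambridge University Press, 2013.

\bibitem[LS]{LS} F. Loeser and C. Sabbah, {\it \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}. Comment. Math. Helv. {\bf 66} (1991), 458--503.

\bibitem[L1]{L1} C. D. Long, {\it Small counterexamples to the Gaussian moments conjecture}. arXiv:2607.18186.

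\bibitem[L2]{L2} C. D. Long, {\it Counterexamples to the $xz$-conjecture and the Mathieu conjecture for $SU(2)$}. arXiv:2607.19012.

\bibitem[L3]{L3} C. D. Long, {\it The Mathieu property for compact connected Lie groups}. arXiv:2609.16178.

\bibitem[Ma]{Ma} O. Mathieu, {\it Some conjectures about invariant theory and their applications}. Alg\`ebre non commutative, groupes quantiques et invariants (Reims, 1995), 263--279. S\'emin. Congr., 2. Soc. Math. France, 1997.

\bibitem[NXY]{NXY} J. Nicaise, C. Xu and T. Y. Yu, {\it The non-archimedean SYZ fibration}. Compos. Math. {\bf 155} (2019), 953--972.

\bibitem[W]{W} M. Wilson, {\it A face-isolation proof of the two-variable Gaussian moments conjecture}. arXiv:2607.23887.

\bibitem[Y]{Y} J.-D. Yu, {\it Irregular Hodge filtration on twisted de Rham cohomology}. Manuscripta Math. {\bf 144} (2014), 99--133.

\bibitem[Z1]{Z1} W. Zhao, {\it Hessian nilpotent polynomials and the Jacobian conjecture}. Trans. Amer. Math. Soc. {\bf 359} (2007), 249--274.

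\bibitem[Z2]{Z2} W. Zhao, {\it Images of commuting differential operators of order one with constant leading coefficients}. J. Algebra {\bf 324} (2010), 231--247.

\bibitem[Z3]{Z3} W. Zhao, {\it Generalizations of the image conjecture and the Mathieu conjecture}. J. Pure Appl. Algebra {\bf 214} (2010), 1200--1216. See also arXiv:0902.0212.

\end{thebibliography}

\end{document}
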